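\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Remark}[Theo]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lt}{\otimes^{L}}

\begin{document}

\title[Sharp idempotent reduction]{Sharp idempotent reduction for the finitistic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
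Let $\Lambda$ be an Artin algebra of finite finitistic dimension and let $S_e$ be the semisimple module at an idempotent $e$. Bravo and Paquette showed that $(1-e)\Lambda(1-e)$ has finite finitistic dimension when $e$ is primitive and $S_e$ has finite projective dimension. We replace their bound by a sharp one and show that finite injective dimension of $S_e$ serves equally well. For an arbitrary $e$ with $S_e$ of finite projective dimension, we give a necessary and sufficient condition for their conclusion. This condition can fail as soon as $e$ is not primitive: we construct an algebra of finite global dimension in which deleting two vertices leaves an algebra of infinite finitistic dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Lambda$ is a basic Artin algebra, and modules are finitely generated left modules unless we say otherwise. We fix an idempotent $e\ne 0,1$ and write
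$$f=1-e,\qquad \Gamma=f\Lambda f,\qquad S_e=\Lambda e/(\rad\Lambda)e .$$
The \emph{rank} of $e$ is the length of $S_e$, that is, the number of vertices deleted in passing from $\Lambda$ to $\Gamma$. We put $p=\pd_\Lambda S_e$ and $q=\id_\Lambda S_e$.

What $\Gamma$ inherits from $\Lambda$ depends on the homological behaviour of $S_e$. For the global dimension, this was studied by Ingalls and Paquette \cite{IP}, who showed that finiteness passes to $\Gamma$ when $S_e$ is simple without self-extensions in positive degrees, and later by Klapproth \cite{Kl}. Our subject is the \emph{finitistic dimension}
$$r=\findim\Lambda=\sup\{\pd_\Lambda M\mid M\in\mmod\Lambda,\ \pd_\Lambda M<\infty\}.$$
The conjecture that $r$ is always finite, which goes back to \cite{Ba}, was disproved in a recent preprint of OpenAI \cite{OAI}. It thus becomes a real question which operations preserve finiteness.

Bravo and Paquette \cite[Theorem 2.5]{BP} proved that $\findim\Gamma$ is finite if $e$ is primitive and $r,p$ are finite. Their bound is $2r-\ell$, where $\ell-1$ is the largest degree in which $S_e$ has a self-extension. They also allow non-primitive $e$ when the Ext-algebra of $S_e$ has uniform graded Loewy length. The recollement inequalities of \cite{CX,CCZ} bound $\findim\Gamma$ when $\Lambda f\Lt_\Gamma-$ has bounded amplitude. For $e$ primitive with $p$ or $q$ finite, that assumption forces $\ell=1$, by \cite{Kl}.

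In Section \ref{main} we attach to every $e$ an invariant $\ell(e)$, which may be $-\infty$. It depends only on $S_e$ and the triangulated category that $S_e$ generates. Our first result is as follows.

\begin{Theo}\label{A}
Assume that $r$ is finite and that at least one of $p,q$ is finite. Then
$$\findim\Gamma\le\max\{r,\ \sigma-\ell(e)\},\qquad\text{where }\ \sigma=\min\{r+p,\ r+q,\ p+q\}.$$
If $e$ is primitive, then $\ell(e)=\ell$, so $\findim\Gamma$ is finite. If $e$ is arbitrary and $p$ is finite, then $\findim\Gamma$ is finite if and only if $\ell(e)>-\infty$.
\end{Theo}

For $e$ primitive and $p$ finite we have $p\le r$, so this bound is at most $\max\{r,2r-\ell\}$. (The maximum with $r$ is needed when $\ell=r+1$, in \cite{BP} as well; consider a product of two fields.) It is strictly smaller than $2r-\ell$ whenever $\ell<r$ and $\min\{p,q\}<r$. It is attained for all finite $r\ge p,q\ge\ell$ with $\ell\neq2$. The case $p=\infty$ is not covered by \cite{BP}.

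As recalled in \cite{BP}, Auslander \cite{Aus} showed that every Artin algebra is a corner of one of finite global dimension. Together with \cite{OAI}, this shows that idempotent reduction fails for idempotents of some large rank. It leaves open the rank at which failure begins, and our second result determines it.

\begin{Theo}\label{B}
Over every field of characteristic zero, there are a finite-dimensional algebra $\Lambda$ of finite global dimension and an idempotent $e$ of rank two such that $\findim\,(1-e)\Lambda(1-e)=\infty$.
\end{Theo}

Hence the theorem of Bravo and Paquette holds for all idempotents of rank $n\geq 1$ if and only if $n=1$. The proof of Theorem \ref{B} uses no result of \cite{OAI}, and so it includes a short proof that the finitistic dimension conjecture is false. It does borrow the strategy of that paper, as explained in Section \ref{two}.

We end with two applications. The first makes the vertex removal of Green, Psaroudakis and Solberg \cite{GPS} an equivalence: if $e$ is primitive and $q$ is finite, then $\findim\Lambda$ and $\findim\Gamma$ are simultaneously finite. The second lowers the bound of \cite[Proposition 3.8]{BP} for ideals annihilated by the radical.

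\section{Main result}\label{main}

We index complexes homologically, so that a module $M$ sits in degree $n$ in $M[n]$. Morphisms between complexes are taken in $D^b(\mmod\Lambda)$. Recall that $\Lambda f\otimes_\Gamma-$ and $f(-)$ are inverse equivalences between the projective $\Gamma$-modules and $\add\Lambda f$. Both preserve radical morphisms.

Let $\X$ be the full subcategory of $D^b(\mmod\Lambda)$ formed by the complexes whose homology is annihilated by $f$. It is the thick subcategory generated by $S_e$. For $0\ne X\in\X$, put
$$h(X)=\max\{n\mid H_n(X)\ne0\},\qquad m(X)=\sup\{n\mid \Hom(X,S_e[n])\ne0\}.$$
Equivalently, $h(X)$ is the largest $n$ with $\Hom(S_e[n],X)\neq0$. The lowest non-zero homology of $X$ maps onto a simple summand of $S_e$, so $m(X)>-\infty$. We define
$$\ell(e)=1+\inf\{m(X)-h(X)\mid 0\ne X\in\X\}.$$

\begin{Lemma}\label{dev}
Let $T$ be a module and $a$ an integer with $\Ext^n_\Lambda(S_e,T)=0$ for $n>a$. If $X\in\X$ has no homology in degrees greater than $h$, then $\Hom(X,T[n])=0$ for $n>h+a$.
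\end{Lemma}

\begin{proof}
Truncations and composition series present $X$ as an iterated extension of objects $S[i]$, with $i\le h$ and $S$ a simple summand of $S_e$. The claim holds for each of these.
\end{proof}

In particular, if $p$ or $q$ is finite, then every $m(X)$ is finite and $\ell(e)<\infty$. The next statement is a version for complexes of \cite[Lemma 2.2]{BP} and of its extension in \cite{Kl}. The hypothesis in (1) is the \emph{$m$-property} of \cite{Kl}. The one in (2) is the uniform graded Loewy length of \cite{BP}.

\begin{Prop}\label{ell}
Assume that $\Ext^n_\Lambda(S_e,S_e)=0$ for all large $n$.
\begin{enumerate}[$(1)$]
\item Suppose that for each simple summand $S$ of $S_e$ there are $T\in\add S_e$ and $a\ge0$ such that $\Ext^a_\Lambda(S,T)\ne0$ and $\Ext^n_\Lambda(S_e,T)=0$ for $n>a$. Then $\ell(e)\ge1$.
\item Suppose that $m(S)=\ell-1$ for each simple summand $S$ of $S_e$. Then $\ell(e)=\ell$. This applies whenever $e$ is primitive.
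\end{enumerate}
\end{Prop}

\begin{proof}
Let $0\neq X\in\X$ and $h=h(X)$. A simple submodule $S$ of $H_h(X)$ gives a triangle $S[h]\to X\to X'\to S[h+1]$, where $X'\in\X$ has no homology in degrees greater than $h$. Take $T$ and $a$ as in (1). In the exact sequence
$$\Hom(X,T[h+a])\to\Ext^a_\Lambda(S,T)\to\Hom(X',T[h+a+1]),$$
the last term vanishes by Lemma \ref{dev}. Hence $m(X)\ge h+a$, which proves (1). In the situation of (2) we may take $T=S_e$ and $a=\ell-1$, so $\ell(e)\ge\ell$. Taking $X=S$ gives equality.
\end{proof}

We can now prove the main theorem. As in \cite{BP}, the starting point is to induce a projective resolution from $\Gamma$ to $\Lambda$.

\begin{Theo}\label{maintheo}
Let $e$ be any idempotent.
\begin{enumerate}[$(1)$]
\item If $r$ and $\min\{p,q\}$ are finite, then $\findim\Gamma\le\max\{r,\sigma-\ell(e)\}$.
\item If $p$ is finite, then $\findim\Gamma\ge-\ell(e)$.
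\end{enumerate}
\end{Theo}

\begin{proof}
(1) We may assume that $\ell(e)>-\infty$. Let $P$ be the minimal projective resolution of a non-zero $\Gamma$-module of finite projective dimension $s$, and let $C=\Lambda f\otimes_\Gamma P$. This is a complex in $\add\Lambda f$ with radical differentials. It lives in degrees $0,\dots,s$, and $C_s\ne0$. Put $M=H_0(C)$ and consider the truncation triangle
$$X\to C\to M\to X[1].$$
Since $fC\cong P$ is exact in positive degrees, $X$ lies in $\X$. If $X=0$, then $C$ is a minimal projective resolution of $M$, so $s\le r$. Assume that $X\ne0$ and put $h=h(X)$. The part of $C$ in degrees at least $h$ is a minimal projective resolution of the cokernel of $C_{h+1}\to C_h$. Therefore
\begin{equation}\label{e1}
s\le r+h.
\end{equation}
We have $\Hom(C,S_e[n])=0$ for all $n$, because $fS_e=0$. The triangle thus gives $\Ext_\Lambda^{n+1}(M,S_e)\cong\Hom(X,S_e[n])$. Taking $n=m(X)$, we obtain
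\begin{equation}\label{e2}
\Ext^{i}_\Lambda(M,S_e)\ne0\quad\text{for some } i\ge h+\ell(e).
\end{equation}
In particular,
\begin{equation}\label{e3}
h\le q-\ell(e).
\end{equation}

Suppose now that $p$ is finite. By Lemma \ref{dev}, we have $\Hom(X,T[n])=0$ for every module $T$ and every $n>h+p$. As $C$ is a bounded complex of projectives, it follows that $\pd_\Lambda M$ is finite, hence at most $r$. Then \eqref{e2} yields
\begin{equation}\label{e4}
h\le r-\ell(e).
\end{equation}
By minimality, there is a simple module $T$ with $\Hom(C,T[s])\ne0$. One of $\Ext^s_\Lambda(M,T)$ and $\Hom(X,T[s])$ is then non-zero, so
\begin{equation}\label{e5}
s\le\max\{r,\ h+p\}.
\end{equation}

If $q$ is finite, \eqref{e1} and \eqref{e3} give $s\le r+q-\ell(e)$. If $p$ is finite, \eqref{e4} and \eqref{e5} give $s\le\max\{r,r+p-\ell(e)\}$. If both are finite, \eqref{e3} and \eqref{e5} give $s\le\max\{r,p+q-\ell(e)\}$. This proves (1).

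(2) Let $0\ne X\in\X$ and $m=m(X)$. Since $p$ is finite, $X$ is isomorphic to a bounded complex $P$ of projectives with radical differentials. Its top non-zero degree $s$ satisfies $s\ge h(X)$. We have $\Hom(X,S_e[n])=\Hom_\Lambda(P_n,S_e)$, so $P_n\in\add\Lambda f$ for $n>m$. Moreover, $fP$ is exact. If $s>m$, then
$$0\to fP_s\to\cdots\to fP_{m+1}$$
is therefore a minimal projective resolution over $\Gamma$, of length $s-m-1$. Hence $\findim\Gamma\ge h(X)-m(X)-1$. This inequality is trivial if $s\le m$. Taking the supremum over $X$ completes the proof.
\end{proof}

Theorem \ref{A} follows from Theorem \ref{maintheo} and Proposition \ref{ell}. We next show that its bound cannot be lowered.

\begin{Exam}
Let $k$ be a field and let $p,q\ge\ell\ge1$ be integers with $\ell\ne2$. (Over an algebraically closed field, the value $\ell=2$ is excluded by the strong no loop theorem \cite{ILP}.) Put $j=q-\ell+1$. Let $Q$ be the union of the three paths
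$$a_j\to\cdots\to a_1\to0,\qquad 0\to b_1\to\cdots\to b_p,\qquad 0\to c_1\to\cdots\to c_{\ell-2}\to0,$$
the last one being omitted if $\ell=1$. As relations, take all paths of length two whose middle vertex is not $0$, together with $a_1\to0\to c_1$ if $\ell\neq 1$. Let $\Lambda$ be the resulting algebra, which is finite-dimensional, and let $e=e_0$.

Over a quadratic monomial algebra, $\Ext^n(S_x,S_y)$ has a basis indexed by the paths of length $n$ from $x$ to $y$ all of whose subpaths of length two are relations \cite{GZ}. Here there are two maximal such paths. One is the second path displayed, of length $p$. The other is the first followed by the third, of length $q$. We read off
$$\pd S_e=p,\qquad \id S_e=q,\qquad \ell(e)=\ell,\qquad r=\gldim\Lambda=\max\{p,q\}.$$
The algebra $\Gamma$ has radical square zero. In its quiver, the only maximal path starting at $a_j$ is $a_j\to\cdots\to a_1\to b_1\to\cdots\to b_p$. So the simple $\Gamma$-module at $a_j$ has projective dimension $j+p-1=p+q-\ell$, and the bound is attained. Taking the product with an algebra of global dimension $r$ gives equality for every $r\ge\max\{p,q\}$.
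\end{Exam}

\section{Idempotents of rank two}\label{two}

In this section, $k$ is a field of characteristic zero and unadorned tensor products are over $k$. We write $E_{ij}$ for the $2\times2$ matrix units.

The following scheme comes from \cite{OAI}. One encodes representations of an infinite-dimensional algebra over a directed algebra, by homogenization. One finds a derived tensor functor that kills these modules after arbitrarily many steps, allowing shifted copies to appear on the way. Extra vertices turn the functor into an ordinary bimodule, and one forms the trivial extension. We add two ingredients. The translation functors of $\mathfrak{gl}_2$ replace the group-theoretic and localization arguments of \cite{OAI}. More importantly for Theorem \ref{B}, the whole process is made to factor through an algebra of finite global dimension with only two simple modules.

\subsection{Lowering symmetric powers}

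Let $U$ be the enveloping algebra of $\mathfrak{gl}_2(k)$, with standard generators $\xi_{ij}$. Let $A\subset U[\tau]$ be the graded subalgebra generated by the central variable $\tau$ and the elements $x_{ij}=\xi_{ij}\tau$, all of degree one. By the Poincar\'e--Birkhoff--Witt theorem, $A/\tau A$ is a polynomial ring in four variables.

Let $B$ be the finite-dimensional algebra with vertex idempotents $\varepsilon_0,\dots,\varepsilon_5$, with $\varepsilon_jB\varepsilon_i=A_{j-i}$, and with multiplication induced from $A$. A $B$-module is the same as a graded $A$-module concentrated in degrees $0,\dots,5$. Put $\varepsilon=1-\varepsilon_5$ and $B'=\varepsilon B\varepsilon$. For a finite-dimensional $U$-module $Y$, let $\overline Y$ be the $B$-module formed by the components of degrees $0,\dots,5$ of $Y[\tau^{\pm1}]$. It has $Y$ at each vertex, with $\tau$ acting as the identity and $x_{ij}$ as $\xi_{ij}$.

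\begin{Lemma}\label{extend}
We have $B\varepsilon\Lt_{B'}\varepsilon\overline Y\cong\overline Y$ in $D^b(\mmod B)$.
\end{Lemma}

\begin{proof}
Since $\tau$ is a central non-zero divisor, $(A/\tau A)\Lt_Ak$ has homology $k$ in degree $0$, $k(-1)$ in degree $1$, and nothing else. By the Koszul resolution, $\Tor^{A/\tau A}(k,k)$ lives in internal degrees at most $4$. Hence $\Tor^A(k,k)$ lives in internal degrees at most $5$. In other words, the minimal graded free resolution $F$ of the right $A$-module $k$ has all its generators in degrees $0,\dots,5$.

Discard the components of $F$ of internal degree greater than $5$, and place degree $d$ at the vertex $5-d$. This turns $A(-d)$ into $\varepsilon_{5-d}B$, and $F$ into a projective resolution of the simple right $B$-module $B/B\varepsilon$. Consequently, $\Tor^B_i(B/B\varepsilon,\overline Y)$ is the component of degree $5$ of $\Tor^A_i(k,Y[\tau^{\pm1}])$. This vanishes for all $i\ge0$, since the central element $\tau$ acts on $\Tor^A_i(k,Y[\tau^{\pm1}])$ both as zero and invertibly.

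It follows that $\Tor_i^B(B\varepsilon,\overline Y)=0$ for $i>0$, and that the multiplication map $B\varepsilon\otimes_B\overline Y\to\overline Y$ is bijective. Finally, $\varepsilon B=B'$, so a projective resolution of the right $B'$-module $B\varepsilon$ is also one over $B$. Thus $\Tor_i^{B'}(B\varepsilon,\varepsilon\overline Y)=\Tor_i^B(B\varepsilon,\overline Y)$ for all $i$.
\end{proof}

Let $V=k^2$ be the natural representation, with basis $v_1,v_2$. Let $\det^{-1}$ be the one-dimensional representation on which $\xi_{ij}$ acts as $-\delta_{ij}$. The coproduct of $U$ and the representation $\det^{-1}\otimes V$ give an algebra homomorphism $A\to M_2(k)\otimes A$, with
$$\tau\mapsto1\otimes\tau,\qquad x_{ij}\mapsto1\otimes x_{ij}+(E_{ij}-\delta_{ij})\otimes\tau .$$
Through it, $V\otimes Z$ is a graded $A$-module whenever $Z$ is one. The tensor $\sum\xi_{ij}\otimes\xi_{ji}$ is $\mathfrak{gl}_2$-invariant, so the element
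$$\theta=1\otimes\tau+\sum_{i,j}E_{ij}\otimes x_{ji}$$
of degree one commutes with the image of this homomorphism.

For a $B$-module $Z$, let $\Theta_1Z$ and $\Theta_0Z$ be the $B'$-modules formed by the components of $V\otimes Z$ of degrees $0,\dots,4$ and $1,\dots,5$, respectively. Then $\theta:\Theta_1\to\Theta_0$ is a morphism of exact functors $\mmod B\to\mmod B'$. We write $\Theta Z$ for the complex $\Theta_1Z\to\Theta_0Z$ in degrees $1$ and $0$. Put $Y_n={\rm Sym}^nV$ for $n\ge0$, and $Y_{-1}=0$.

\begin{Lemma}\label{lower}
For $n\ge0$, we have $\Theta\overline Y_n\cong\varepsilon\overline Y_{n-1}\oplus\varepsilon\overline Y_{n-1}[1]$ in $D^b(\mmod B')$.
\end{Lemma}

\begin{proof}
Both terms of $\Theta\overline Y_n$ equal $\varepsilon\overline{Y'}$, where, by the Clebsch--Gordan rule,
$$Y'={\det}^{-1}\otimes V\otimes Y_n\cong({\det}^{-1}\otimes Y_{n+1})\oplus Y_{n-1}.$$
The differential is induced by the endomorphism $1+\Omega$ of $Y'$, where $\Omega=\sum E_{ij}\otimes\xi_{ji}$. By Schur's lemma, $\Omega$ is a scalar on each summand. Evaluating at $v_1\otimes v_1^n$ shows that it is $n$ on the first one, which has dimension $n+2$. The trace of $\Omega$ is the trace of $\xi_{11}+\xi_{22}$ on $Y_n$, namely $n(n+1)$. So for $n\ge1$, it is $-1$ on the second summand, which has dimension $n$. Thus $1+\Omega$ is invertible on the first summand and zero on the second.
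\end{proof}

\subsection{An algebra with two simple modules}

The idea is to place the six vertices of $B$ at six distinct points of the projective line that parametrizes the regular Kronecker modules. Let $J=\rad B=\bigoplus_{i<j}\varepsilon_jB\varepsilon_i$ and $z=\sum_i i\,\varepsilon_i$. Inside the matrix algebra $M_2(B)$, put
$$u_1=E_{11},\qquad u_2=E_{22},\qquad w_i=(z-i)E_{21}\quad(0\le i\le5).$$
The span $K$ of $u_1,u_2,E_{21},zE_{21}$ is a subalgebra, isomorphic to the Kronecker algebra. We define
$$R=K\oplus M_2(J)\subset M_2(B).$$
As $M_2(J)$ is a nilpotent ideal, $R$ is a basic algebra with primitive idempotents $u_1,u_2$. For a $B$-module $Z$, let $\iota Z$ be the $R$-module of columns $Z^2$. The functor $\iota$ is exact.

\begin{Lemma}\label{Rfinite}
The algebra $R$ has finite global dimension.
\end{Lemma}

\begin{proof}
Put $I=M_2(J)$, and regard $K$-modules as $R$-modules through $R/I\cong K$. Let $L_i$ be the image under $\iota$ of the simple $B$-module at $i$. It is the two-dimensional $K$-module on which $z$ takes the value $i$. Let $L_i'$ be the corresponding right module of rows. It has the projective resolution
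$$0\to u_1K\xrightarrow{\ w_i\ }u_2K\to L_i'\to0 .$$
So $L_i'\Lt_KL_j$ is the complex $k\to k$ with differential $j-i$, which is acyclic for $i\ne j$.

A composition series of the $B$-bimodule $J$ gives a filtration of the $R$-bimodule $I$ with factors $L_j\otimes L_i'$, where $j>i$. For a $K$-module $Z$, consider the triangle
$$I\Lt_KZ\to R\Lt_KZ\to Z\to (I\Lt_KZ)[1]$$
in $D^b(\mmod R)$. Its second term is perfect, since $K$ is hereditary. Its first term is an iterated extension of the objects $L_j\otimes(L_i'\Lt_KZ)$, hence of shifts of the $L_j$. When $Z=L_i$, only the $L_j$ with $j>i$ occur. By descending induction on $i$, each $L_i$ has finite projective dimension over $R$. The triangle now shows the same for every $K$-module $Z$, and in particular for the two simple $R$-modules.
\end{proof}

We now recover a $B$-module from its image under $\iota$, up to a shifted copy. Let $Z$ be an $R$-module and $a\in\{1,2\}$. Define a $B$-module $F_aZ$ by placing a copy of $u_aZ$ at each vertex. An element $b\in\varepsilon_jB\varepsilon_i$ with $i<j$ maps the copy at $i$ to the copy at $j$, through multiplication by $bE_{aa}\in R$. Let $w:F_1Z\to F_2Z$ be multiplication by $w_i$ at the vertex $i$. This map is $B$-linear, because for $b$ as above
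$$w_j\cdot bE_{11}=(z-j)bE_{21}=0\qquad\text{and}\qquad bE_{22}\cdot w_i=b(z-i)E_{21}=0.$$
So $w:F_1\to F_2$ is a morphism of exact functors $\mmod R\to\mmod B$.

\begin{Lemma}\label{recover}
For a $B$-module $Z$, the morphism $w:F_1\iota Z\to F_2\iota Z$ is the direct sum of the zero morphism $Z\to Z$ and an isomorphism.
\end{Lemma}

\begin{proof}
Both modules equal $\bigoplus_{i,l}Z_{i,l}$, where $Z_{i,l}$ is a copy of $\varepsilon_lZ$ placed at the vertex $i$. An element $b\in\varepsilon_jB\varepsilon_i$ with $i<j$ maps $Z_{i,i}$ to $Z_{j,j}$ as it does in $Z$, and it annihilates all the other summands. Hence $\bigoplus_iZ_{i,i}$ is a submodule isomorphic to $Z$, and $\bigoplus_{i\ne l}Z_{i,l}$ is a complementary submodule. On $Z_{i,l}$, the map $w$ is multiplication by $l-i$.
\end{proof}

\subsection{The construction}

Let $T$ be the path algebra of the quiver $1\to0$, and put $C=B'\otimes T\otimes T$. The quiver of $C$ has no oriented cycle, so $\gldim C$ is finite. A $C$-module $W$ is a commutative square of $B'$-modules. We write $\Tot W$ for its total complex, in degrees $2,1,0$.

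Let $S$ be the simple right $T$-module at $0$. Its projective resolution has two terms, with the arrow of $T$ as differential. It follows that $(B'\otimes S\otimes S)\Lt_CW\cong\Tot W$. Hence the $R$-$C$-bimodule
$$M=\iota(B\varepsilon)\otimes S\otimes S$$
satisfies
\begin{equation}\label{M}
M\Lt_CW\cong\iota\bigl(B\varepsilon\Lt_{B'}\Tot W\bigr).
\end{equation}

In the other direction, an $R$-module $Z$ gives the commutative square
$$\begin{array}{ccc}
\Theta_1F_1Z&\xrightarrow{\ \theta\ }&\Theta_0F_1Z\\[2pt]
{\scriptstyle\Theta_1w}\downarrow\ \ &&\ \ \downarrow{\scriptstyle\Theta_0w}\\[2pt]
\Theta_1F_2Z&\xrightarrow{\ \theta\ }&\Theta_0F_2Z .
\end{array}$$
This defines an exact $k$-linear functor $\mmod R\to\mmod C$. Such a functor has the form $N\otimes_R-$, where its value $N$ at $R$ is a finite-dimensional $C$-$R$-bimodule, projective as a right $R$-module. We set
$$X=N\otimes_RM,\qquad W_n=N\otimes_R\iota\overline Y_n\quad(n\ge-1).$$
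Note that $W_{-1}=0$ and that $W_n\ne0$ for $n\ge0$.

\begin{Lemma}\label{step}
For $n\ge0$, we have in $D^b(\mmod C)$
$$X\Lt_CW_n\cong W_{n-1}\oplus W_{n-1}[1]^{\oplus2}\oplus W_{n-1}[2].$$
\end{Lemma}

\begin{proof}
By Lemma \ref{recover}, the complex $\Tot W_n$ is the direct sum of $\Theta\overline Y_n\oplus\Theta\overline Y_n[1]$ and an acyclic complex. By Lemma \ref{lower}, it is quasi-isomorphic to
$$\varepsilon\overline Y_{n-1}\oplus\varepsilon\overline Y_{n-1}[1]^{\oplus2}\oplus\varepsilon\overline Y_{n-1}[2].$$
Now \eqref{M} and Lemma \ref{extend} give
$$M\Lt_CW_n\cong\iota\overline Y_{n-1}\oplus\iota\overline Y_{n-1}[1]^{\oplus2}\oplus\iota\overline Y_{n-1}[2].$$
It remains to apply the exact functor $N\otimes_R-$.
\end{proof}

Let $\Gamma=C\ltimes X$ be the trivial extension, in which $X$ is an ideal of square zero. We regard $C$-modules as $\Gamma$-modules through $\Gamma\to C$. The next lemma is an instance of the formulas of Minamoto and Yamaura \cite{MY}, and we include a proof.

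\begin{Lemma}\label{infinite}
For $n\ge0$, we have $3n\le\pd_\Gamma W_n\le3n+\gldim C$. In particular, $\findim\Gamma=\infty$.
\end{Lemma}

\begin{proof}
Let $P$ be a finite projective resolution of $W_n$ over $C$. There is an exact sequence of complexes of $\Gamma$-modules
$$0\to X\otimes_CP\to\Gamma\otimes_CP\to P\to0,$$
in which $X$ annihilates the outer terms. Let $L$ be a simple $\Gamma$-module, that is, a simple $C$-module. The induced map
$$\Ext^i_\Gamma(W_n,L)\to\Hom_{D^b(\mmod\Gamma)}(\Gamma\otimes_CP,L[i])=\Ext^i_C(W_n,L)$$
is restriction along $C\subset\Gamma$. It is surjective, since inflation along $\Gamma\to C$ provides a section. The long exact sequence therefore breaks into short ones, and Lemma \ref{step} gives
\begin{align*}
\Ext^i_\Gamma(W_n,L)\cong{}&\Ext^i_C(W_n,L)\oplus\Ext^{i-1}_\Gamma(W_{n-1},L)\\
&\oplus\Ext^{i-2}_\Gamma(W_{n-1},L)^{\oplus2}\oplus\Ext^{i-3}_\Gamma(W_{n-1},L).
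\end{align*}
Thus $\pd_\Gamma W_0=\pd_CW_0$, and $\pd_\Gamma W_n=\max\{\pd_CW_n,\ \pd_\Gamma W_{n-1}+3\}$ for $n\ge1$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Consider
$$\Lambda=\begin{pmatrix}R&M\\N&\Gamma\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Here $\Gamma$ acts on $M$ and $N$ through $C$, the product $N\otimes_RM\to\Gamma$ is the inclusion of $X$, and the product $M\otimes_\Gamma N\to R$ is zero. The multiplication is associative because $X$ annihilates $M$ and $N$. The algebra $\Lambda$ is finite-dimensional and basic, and $e=u_1+u_2$ has rank two. We have $(1-e)\Lambda(1-e)=\Gamma$, which has infinite finitistic dimension by Lemma \ref{infinite}.

It remains to prove that $\gldim\Lambda$ is finite. The right $R$-module $\Lambda e=R\oplus N$ is projective, so $\Lambda e\otimes_R-$ is exact and preserves projectives. By Lemma \ref{Rfinite}, every module in its image has finite projective dimension. This applies to
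$$\Lambda e\otimes_Re\Lambda=R\oplus M\oplus N\oplus X=\Lambda e\Lambda .$$
Hence $\Lambda/\Lambda e\Lambda=C$ has finite projective dimension over $\Lambda$. Since $\gldim C$ is finite, so does every $C$-module. For any $\Lambda$-module $Z$, the kernel and cokernel of $\Lambda e\otimes_ReZ\to Z$ are annihilated by $e$, so they are $C$-modules. Therefore $\pd_\Lambda Z$ is finite.
\end{proof}

\begin{Remark}
In this example, $p$ and $q$ are both finite and $\ell(e)=-\infty$. By Theorem \ref{A}, deleting either one of the two vertices leaves an algebra of finite finitistic dimension. Examples of every rank greater than two are obtained by adding copies of $k$ as direct factors of $\Lambda$ and including their units in $e$.
\end{Remark}

\section{Applications}

\subsection{Vertex removal}

Green, Psaroudakis and Solberg \cite{GPS} proved that when $q$ is finite, finiteness of the finitistic dimension passes from $\Gamma$ to $\Lambda$. Theorem \ref{maintheo} supplies the converse.

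\begin{Cor}\label{vertex}
Assume that $q=\id_\Lambda S_e$ is finite. Assume also that $e$ is primitive or, more generally, that $S_e$ satisfies the hypothesis of Proposition \ref{ell}$(1)$. Then $\findim\Lambda$ is finite if and only if $\findim\Gamma$ is finite. More precisely,
$$\findim\Lambda-q-1\le\findim\Gamma\le\findim\Lambda+\max\{0,q-1\}.$$
\end{Cor}

\begin{proof}
The second inequality follows from Theorem \ref{maintheo}, since $\ell(e)\ge1$. The first is contained in \cite{GPS}, and we recall the argument. In a finite minimal projective resolution over $\Lambda$, the terms of degree greater than $q$ lie in $\add\Lambda f$. Multiplying this part by $f$ gives a minimal projective resolution over $\Gamma$ of the same length.
\end{proof}

\begin{Remark}
In Corollary \ref{vertex}, one cannot replace $q$ by $p$. In Theorem \ref{A}, one cannot allow both to be infinite. To see this, we use a triangular construction in the spirit of Cummings \cite{Cu}. Let $\Gamma_0$ be the algebra of Lemma \ref{infinite} and put $D=\Gamma_0/\rad\Gamma_0$. Let $\Delta$ be the Auslander algebra of $k[x]/(x^2)$, which has global dimension two. Call $v$ its vertex with corner algebra $k[x]/(x^2)$, and let $e$ be the idempotent at the other vertex. Put
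$$\Lambda=\begin{pmatrix}\Gamma_0&0\\S_v\otimes D&\Delta\end{pmatrix},\qquad\text{so that}\qquad\Gamma=\begin{pmatrix}\Gamma_0&0\\D&k[x]/(x^2)\end{pmatrix}.$$
Every $\Delta$-module has projective dimension at most two over $\Lambda$, so $p\le2$. If $W$ is a $\Gamma_0$-module of finite projective dimension, then $\Lambda\Lt_{\Gamma_0}W\to W$ has as cone a bounded complex of $\Delta$-modules. Hence $\pd_{\Gamma_0}W\le\pd_\Lambda W<\infty$, and $\findim\Lambda=\infty$. On the other hand, every simple right $\Gamma$-module embeds in $\Gamma$, so $\findim\Gamma=0$ by Bass' criterion \cite{Ba}. Deleting the single vertex $v$ from $\Gamma$ then gives back $\Gamma_0$.
\end{Remark}

\subsection{Ideals annihilated by the radical}

Let $\Lambda=kQ/I$, with $I$ admissible, and let $e$ be a vertex idempotent. Under the hypotheses below, \cite[Proposition 3.8]{BP} gives $\findim\Lambda\le2\findim\Lambda/J+3$. The same construction, combined with Theorem \ref{A}, replaces one copy of $\findim\Lambda/J$ by $\pd_{\Lambda/J}J$, which is at most as large.

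\begin{Cor}
Let $J\ne0$ be a submodule of $(\rad\Lambda)e$ with $J\rad\Lambda=0$, and assume that $\pd_{\Lambda/J}J$ is finite. Then
$$\findim\Lambda\le\findim\Lambda/J+\pd_{\Lambda/J}J+3.$$
\end{Cor}

\begin{proof}
We may assume that $\findim\Lambda/J$ is finite. Let $N=k\bar e$ be the simple right module at $e$, and put
$$\Lambda'=\begin{pmatrix}\Lambda&J\\N&k\end{pmatrix},\qquad x=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
The product $J\otimes N\to\Lambda$ sends $y\otimes\bar e$ to $y$, and the product $N\otimes_\Lambda J\to k$ is zero. This defines an algebra, because $J=Je$, $J\rad\Lambda=0$ and $J\subseteq\rad\Lambda$. The ideal $\Lambda'x\Lambda'\cong\Lambda'x\otimes x\Lambda'$ is a projective left module, and the quotient by it is $\Lambda/J$. By \cite[Theorem 2.2]{AHLU}, an ideal that is generated by a primitive idempotent and is projective as a left module changes the finitistic dimension in such a way that
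$$\findim\Lambda'\le\findim\Lambda'/\Lambda'x\Lambda'+2=\findim\Lambda/J+2;$$
see also \cite[Proposition 3.1]{BP}. The first syzygy of $S_x$ is the $\Lambda/J$-module $J$, and projective $\Lambda/J$-modules have projective dimension at most one over $\Lambda'$. So $\pd_{\Lambda'}S_x\le\pd_{\Lambda/J}J+2$. Since $\Lambda=(1-x)\Lambda'(1-x)$ and $\ell(x)\ge1$, Theorem \ref{A} gives $\findim\Lambda\le\findim\Lambda'+\pd_{\Lambda/J}J+1$.
\end{proof}

\end{document}
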